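\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A Short Count of Tandem Duplication Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tandem duplication replaces a stretch of DNA by two consecutive copies of
itself. Penso-Dolfin and Greenman showed that, if no breakpoint is used twice,
$n$ such events can produce $\prod_{k=1}^n(4^k-(2k+1))$ different evolutions.
We give a short bijective proof. Firstly, we write the genome as a word whose
letters are the breakpoints. Secondly, we mark one copy of each breakpoint that
is still to be used. When $2k$ marks remain, the ways of continuing correspond
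to the sets of at least two marks, and there are $4^k-(2k+1)$ of these.
\end{abstract}


\section{Introduction}

A \emph{tandem duplication} (TD) copies a stretch of a chromosome and places the
copy next to the original. From a \emph{reference} chromosome with regions
$ABCDE$, one TD may produce $ABCDBCDE$, and another may turn this into
$ABCCDBCDE$. Each event has two \emph{breakpoints}, the reference positions of
the ends of the copied stretch. It also creates a \emph{somatic connection},
where the two copies meet.

When breakpoints may be reused, the possible histories lead to duplication
trees, which were counted in \cite{Gascuel} and \cite{Yang}. We are concerned
with the case in which all breakpoints are distinct, as in the infinite sites
model \cite{Ma}. Here Penso-Dolfin and Greenman \cite{PG} found a product
formula for the number of evolutions; the journal version, with Wu, is
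\cite{PWG}. The proof in \cite{PG} groups evolutions by their words of somatic
connections, and counts each group as the linear extensions of a poset derived
from a 2d-tree. It then follows how these trees change when a new first TD is
inserted, and sums the resulting counts by an induction over a wider class of
trees. Insertion of a first event had also been used to count
breakage-fusion-bridge cycles \cite{BFB}.

The closest later work is that of Greenman, Penso-Dolfin and Wu \cite{GPW}, who
give a method that counts evolutions for several kinds of rearrangement, TDs
among them. We have consulted only the abstract of \cite{GPW}, so we cannot
compare the two arguments step by step, and we claim no priority for ideas they
may share.

Our aim is to obtain the formula of \cite{PG} from a single reversible step.
Firstly, we recall what is being counted and restate it as a rule for rewriting
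words. Secondly, we place marks on these words, and show that extending a marked
evolution by one TD amounts to choosing a set of at least two marks. The formula
follows at once. No posets, trees, interleavings or summation identities are
needed, and no earlier result is used. The idea of describing later TDs by how
they sit relative to an earlier one goes back to the induced evolutions of
\cite{PG}.


\section{Representation}

We begin with the model of \cite[Sections 2--4]{PG}. A genome is a list
$S_1,\dots,S_r$ of \emph{segments}, each an interval of the reference, with
consecutive segments joined by somatic connections. Initially the whole
reference is the only segment. The $k^{th}$ TD selects indices $i\le j$, a
position $k_a$ interior to $S_i=[u,v]$, and a position $k_b$ interior to
$S_j=[u',v']$, where $k_a<k_b$ if $i=j$. The new genome is
\begin{equation}
S_1,\dots,S_{j-1},\ [u',k_b],\ [k_a,v],\ S_{i+1},\dots,S_r.
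\label{Segments}
\end{equation}
The connection between $[u',k_b]$ and $[k_a,v]$ is labelled $k$, and the others
inherit their labels. Reading the labels along the genome gives a word $W_k$,
and $W_1\to\dots\to W_n$ is the \emph{word evolution}.

\begin{definition}
Consider a process of $n$ TDs whose breakpoints $1_a,1_b,\dots,n_a,n_b$ are all
distinct. Its \emph{TD-Evolution} consists of its word evolution together with
the order of these $2n$ breakpoints in the reference. The number of
TD-Evolutions on $n$ TDs is denoted by $\mathcal{N}_n$.
\label{Evolution}
\end{definition}

These are the objects counted in \cite{PG}: the inequalities imposed above on
$k_a$ and $k_b$ define the poset used there, so the possible orders are its
linear extensions.\footnote{The introduction of \cite{PG} describes an evolution
by a sequence of graphs showing copy numbers and connections. The count made
there is finer, and is that of Definition \ref{Evolution}. For instance,
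duplicating the first or the second $C$ of $ABCDBCDE$ gives the same graphs, but
the words are $21$ and $12$, and both cases are among the eleven evolutions
counted for $n=2$.}

It is more convenient to write down the breakpoints than the connections. We
call the letters $1,\dots,2n$ \emph{sites}. A \emph{move} on a word of sites
selects two occurrences of letters, $x$ and a later $y$, and doubles the subword
between them:
\begin{equation}
P\,x\,Q\,y\,R\ \longrightarrow\ P\,x\,Q\,Q\,y\,R.
\label{Move}
\end{equation}
Any of $P$, $Q$, $R$ may be empty. We say that the move \emph{cuts} the sites
$x$ and $y$. The two selected occurrences are part of the data of the move.

\begin{lemma}
The TD-Evolutions on $n$ TDs are in bijection with the sequences of $n$ moves
that start from $1\,2\cdots(2n)$ and cut each site exactly once.
\label{Sites}
\end{lemma}

\begin{proof}
The symbol $k$ occurs once in $W_k$, in position $j$, and $W_k$ is longer than
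$W_{k-1}$ by $j-i+1$, where $W_0$ is empty. Thus the word evolution carries the
same information as the list of pairs $(i,j)$. Since only the order of the
breakpoints is recorded, each TD-Evolution comes from exactly one process with
reference $[0,2n+1]$ and set of breakpoints $\{1,\dots,2n\}$.

Spell each genome of such a process by listing the sites interior to each
segment, from left to right. The reference is spelled $1\,2\cdots(2n)$. Choosing
a segment and a site interior to it is the same as choosing an occurrence of a
letter. The conditions on $i,j,k_a,k_b$ say exactly that the occurrence of
$x=k_a$ precedes that of $y=k_b$. Finally, (\ref{Segments}) is spelled by
everything before this $y$, followed by everything after this $x$, which is
(\ref{Move}).
\end{proof}


\section{The Number of TD-Evolutions}

We now prove the main result of \cite{PG}, which is Theorem 5.1 there.

\begin{theorem}
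For every $n\ge1$,
\[
\mathcal{N}_n=\prod_{k=1}^n\bigl(4^k-(2k+1)\bigr).
\]
\label{Main}
\end{theorem}


\subsection{A Small Example}

Take $n=2$. An evolution is fixed by its first move, together with the
occurrences at which the two remaining sites are then cut. We indicate these
occurrences with hats. Let $A$ consist of the two sites cut first, and any site
between them whose hat lies in the second copy of $Q$. Table \ref{Eleven} shows
that each subset of $\{1,2,3,4\}$ with at least two elements appears once, giving
$2^4-4-1=11$ evolutions. Sorting them by $W_2$ gives the counts $3$, $3$ and $5$
of \cite[Figure 4]{PG}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|ll||ll||ll|}
\hline
\multicolumn{2}{|c||}{$W_2=12$} & \multicolumn{2}{c||}{$W_2=21$} &
\multicolumn{2}{c|}{$W_2=121$}\\ \hline
$\{1,2\}$ & $1|2\hat3\hat4$ & $\{3,4\}$ & $\hat1\hat23|4$ &
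$\{2,3\}$ & $\hat12|3\hat4$\\
$\{1,2,3\}$ & $12|\hat23\hat4$ & $\{2,4\}$ & $\hat12\hat3|34$ &
$\{1,3\}$ & $1\hat2|23\hat4$\\
$\{1,2,3,4\}$ & $123|\hat2\hat34$ & $\{1,4\}$ & $1\hat2\hat3|234$ &
$\{2,3,4\}$ & $\hat123|\hat34$\\
 & & & & $\{1,2,4\}$ & $12\hat3|\hat234$\\
 & & & & $\{1,3,4\}$ & $1\hat23|2\hat34$\\ \hline
\end{tabular}
\caption{The evolutions on two TDs. Each entry gives the set $A$ and the word
after the first move. The bar, which is not a letter, shows the first somatic
connection.}
\label{Eleven}
\end{table}


\subsection{Marked Evolutions}

For general $n$, the number of ways to make the next move depends on the earlier
moves. Carrying the hats through the whole process removes this dependence.

\begin{definition}
Fix $n$, and let $0\le t\le n$. A \emph{marked evolution} of length $t$ is a
sequence of $t$ moves that starts from $1\,2\cdots(2n)$ and cuts $2t$ distinct
sites, together with a mark on exactly one occurrence, in the last word, of each
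of the $2(n-t)$ uncut sites. The set of these is denoted by $\mathcal{M}_t$.
\end{definition}

\noindent{\bf Extension Rule.}
Let $H\in\mathcal{M}_t$ with $t<n$, and let $A$ be a set of at least two of its
marks. Write the last word of $H$ as $PxQyR$, where $x$ and $y$ carry the
leftmost and rightmost marks of $A$. Append the move (\ref{Move}) and discard
these two marks. Marks in $P$ and $R$ stay where they are. A mark in $Q$ goes to
its place in the second copy of $Q$ if it belongs to $A$, and to its place in
the first copy otherwise.

\begin{lemma}
The Extension Rule is a bijection from the pairs $(H,A)$ to $\mathcal{M}_{t+1}$.
\label{Step}
\end{lemma}

\begin{example}
Let $n=3$. Choosing the marks on the sites $\{2,3,5\}$, and then those on
$\{1,3,4\}$, gives
\[
\hat1\,\hat2\,\hat3\,\hat4\,\hat5\,\hat6
\ \longrightarrow\
\hat1\,2\,3\,\hat4\,\hat3\,4\,5\,\hat6
\ \longrightarrow\
1\,2\,3\,4\,2\,3\,\hat4\,3\,4\,5\,\hat6.
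\]
The third move must use the two remaining marks. The three steps offer $57$,
$11$ and $1$ choices, whose product is $627$.
\end{example}

\begin{proof}[Proof of Lemma \ref{Step}]
The rule cuts two distinct sites that were uncut, and leaves one mark on every
other uncut site, so its result lies in $\mathcal{M}_{t+1}$.

Conversely, let $H'\in\mathcal{M}_{t+1}$ have last move $PxQyR\to PxQQyR$. The
sites $x$ and $y$ have been cut, so every mark lies in $P$, in $R$, or in a copy
of $Q$. Remove the last move, return each mark to the corresponding place in
$PxQyR$, and mark the displayed $x$ and $y$. Each site not cut by the first $t$
moves now has exactly one mark, so we have some $H\in\mathcal{M}_t$. Let $A$
consist of the two new marks and those returned from the second copy of $Q$.

The outermost marks of $A$ are on $x$ and $y$, so the rule sends $(H,A)$ to
$H'$. Also, if $H'$ was obtained from a pair by the rule, this construction
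recovers that pair. The two maps are therefore inverse to each other.
\end{proof}


\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{Main}]
Each site occurs once in the initial word, so $|\mathcal{M}_0|=1$. After $n$
moves there are no marks, so $|\mathcal{M}_n|=\mathcal{N}_n$ by Lemma
\ref{Sites}. For $1\le k\le n$, a member of $\mathcal{M}_{n-k}$ has $2k$ marks.
These have $4^k$ subsets, of which one is empty and $2k$ are singletons. Lemma
\ref{Step} thus gives
\[
|\mathcal{M}_{n-k+1}|=\bigl(4^k-(2k+1)\bigr)\,|\mathcal{M}_{n-k}|.
\]
Taking $k=n,n-1,\dots,1$ in turn proves the theorem.
\end{proof}


\section{Conclusions}

The factor $4^k-(2k+1)$ counts the subsets of a $2k$-element set that have at
least two elements. Numbering the marks from left to right at each step, we
obtain an explicit bijection between TD-Evolutions and sequences
$(A_n,\dots,A_1)$ with $A_k\subseteq\{1,\dots,2k\}$ and $|A_k|\ge2$. In
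particular, choosing the sets $A_k$ independently and uniformly produces a
uniformly random TD-Evolution, so the space can be sampled without being listed.

The argument never groups evolutions by their words of connections. For the
number of TD-Evolutions with one given word evolution, the tool remains
\cite[Theorem 4.1]{PG}. Nor does it address the questions raised in \cite{PG}
on counting copy number vectors and TD-Graphs, where many evolutions can lead to
the same object.


\end{document}
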